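\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Hdf}{\Hcal_{\mathrm{div}}}
\newcommand{\Hdrf}{\Hcal_{\mathrm{div,rot}}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema*}{Remark}

\title[A variational proof of the vector field decomposition]{A variational proof of the decomposition theorem of surface vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
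\subjclass[2020]{Primary 31B10; Secondary 35Q74, 47A10}

\begin{document}

\begin{abstract}
Fukushima, Ji and Kang proved that an $H^{1/2}$ vector field on the boundary of a bounded Lipschitz domain in three dimensions is a sum of three mutually orthogonal fields: one with a divergence-free and rotation-free extension to the interior, one with such an extension to the exterior, and one whose harmonic extensions to both sides are divergence-free. We give a short proof, which consists in inserting one test field into the weak form of the Lam\'e system. It needs no double layer potential, jump relation or singular integral on the boundary. We then use the same argument to carry the decomposition by gradient fields and the Betti number formula, known for $C^{1,\alpha}$ boundaries with $\alpha>1/2$, over to Lipschitz boundaries. We also show that the accompanying compactness theorem for the Neumann-Poincar\'e operator in elasticity holds for every $\alpha>0$.
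\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed curve in the plane, the Cauchy integral splits a function into the boundary values of two holomorphic functions, one on each side of the curve. The Cauchy-Riemann equations say that the conjugate of a holomorphic function has neither divergence nor rotation, so this is a decomposition of vector fields on the curve. Fukushima, Ji and Kang \cite{FJK} found its three-dimensional counterpart, in which a third summand appears. Their proof follows the planar model and is built on a singular integral operator that takes the place of the Cauchy transform. We show in this paper that no such operator is needed.

The decomposition arose in the study of the Neumann-Poincar\'e operator in elasticity (the eNP operator). This operator $\Kcal$ fails to be compact even on smooth surfaces \cite{DKV}. After the planar case was settled in \cite{AJKKY}, Ando, Kang and Miyanishi \cite{AKM} showed that $\Kcal(\Kcal^2-k_0^2I)$ is compact on smooth surfaces, for a constant $k_0$ depending on the material. Kang and Kawagoe \cite{KK} treated $C^{1,\alpha}$ surfaces by means of surface Riesz transforms. The three summands of \cite{FJK} account for the three linear factors of this polynomial.

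To state the results we fix some notation. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outward unit normal $n$, and put $\Omega^-:=\Omega$ and $\Omega^+:=\R^3\setminus\overline\Omega$. We do not assume that $\p\Omega$ is connected. Functions are real-valued; the complex case follows by complexification. Let $\Hcal:=H^{1/2}(\p\Omega)$. For $f\in\Hcal^3$, let $v^f$ be the field which is harmonic in $\Omega^-$ and in $\Omega^+$, has trace $f$ from both sides, has square integrable gradient, and is $O(|x|^{-1})$ at infinity. The subspaces in question are\footnote{In \cite{FJK} the exterior solution is taken in $H^1(\Omega^+)^3$. This gives the same subspaces, because $\nabla\cdot v^f=0$ in $\Omega^+$ forces $c=0$ in the expansion $v^f=c|x|^{-1}+O(|x|^{-2})$.}
\begin{equation}\label{spaces}
\begin{aligned}
\Hdrf^\pm&:=\{f\in\Hcal^3\mid \nabla\cdot v^f=0,\ \nabla\times v^f=0\text{ in }\Omega^\pm\},\\
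\Hdf&:=\{f\in\Hcal^3\mid \nabla\cdot v^f=0\text{ in }\Omega^-\cup\Omega^+\}.
\end{aligned}
\end{equation}

The inner product comes from the Lam\'e operator
\begin{equation}\label{lame}
\begin{aligned}
\Lcal u&:=\mu\Delta u+(\lambda+\mu)\nabla(\nabla\cdot u)\\
&\phantom{:}=-\mu\nabla\times(\nabla\times u)+(\lambda+2\mu)\nabla(\nabla\cdot u).
\end{aligned}
\end{equation}
We assume $\mu>0$ and $\lambda+2\mu>0$. This covers the range $\mu>0$, $3\lambda+2\mu>0$ of \cite{FJK}, and also the Laplacian, $(\lambda,\mu)=(-1,1)$. The fundamental solution of $\Lcal$ is the Kelvin matrix
\[
\Gamma(x)=-\frac{\alpha_1}{4\pi}\frac{I}{|x|}-\frac{\alpha_2}{4\pi}\frac{xx^T}{|x|^3},\qquad
\alpha_1=\frac{\lambda+3\mu}{2\mu(\lambda+2\mu)},\quad \alpha_2=\frac{\lambda+\mu}{2\mu(\lambda+2\mu)}.
\]
The single layer potential of $\phi\in(\Hcal^3)^*$ is $\Scal[\phi]:=\Gamma*(\phi\,d\sigma)$. Its trace gives an isomorphism $\Scal:(\Hcal^3)^*\to\Hcal^3$, and
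\begin{equation}\label{inner}
\ip{f,g}_*:=-\ip{\Scal^{-1}[f],g}_{\p\Omega}
\end{equation}
is an inner product inducing the usual topology of $\Hcal^3$ (the reason is recalled in Section \ref{sec:main}). Here $\ip{\cdot,\cdot}_{\p\Omega}$ is the duality pairing. Orthogonality in $\Hcal^3$ and the symbol $\oplus$ always refer to \eqref{inner}.

Our main purpose is a new proof of the following theorem.

\begin{theo}[{\cite[Theorem 1.1]{FJK}}]\label{main}
For every bounded Lipschitz domain $\Omega\subset\R^3$,
\begin{equation}\label{dec}
\Hcal^3=\Hdrf^-\oplus\Hdrf^+\oplus(\Hdrf^-+\Hdrf^+)^\perp
\end{equation}
and
\begin{equation}\label{incl}
(\Hdrf^-+\Hdrf^+)^\perp\subset\Hdf.
\end{equation}
Consequently, $\Hcal^3=(\Hdrf^-\oplus\Hdrf^+)+\Hdf$.
\end{theo}

The proof in \cite{FJK}, the only earlier one we know of for Lipschitz boundaries, constructs a divergence-free double layer potential and its boundary operator $\Kcal^{\mathrm{div}}$. It requires a representation formula, two jump relations, a symmetrization principle, and the boundedness of $\Kcal^{\mathrm{div}}$ on $\Hcal^3$, which rests on the Coifman-McIntosh-Meyer theorem \cite{CMM}. The spaces $\Hdrf^\pm$ are then identified as eigenspaces of $\Kcal^{\mathrm{div}}$.

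We use only the weak form of the equation for the Lam\'e extension $u^f$ of $f$. We cut off $\nabla\cdot u^f$ to one side of $\p\Omega$ and test the equation with the gradient of the Newton potential of the result. This test field has no rotation anywhere, and no divergence on the other side. Hence its trace lies in one of the spaces $\Hdrf^\pm$, and the inner product of that trace with $f$ is a positive multiple of the squared norm of the truncated divergence. This gives \eqref{incl}.

Since the test field is a gradient, the argument proves more. Let $\Mcal^\pm$ be the space of those $f\in\Hdrf^\pm$ for which $v^f$ is a gradient in $\Omega^\pm$, and let $b_1$ denote the first Betti number.

\begin{theo}\label{betti}
For every bounded Lipschitz domain $\Omega\subset\R^3$,
\begin{equation}\label{dec2}
\Hcal^3=\Mcal^-\oplus\Mcal^+\oplus\Hdf
\end{equation}
and
\begin{equation}\label{codim}
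\begin{aligned}
\dim\Hdf/(\Hdrf^-+\Hdrf^+)^\perp&=\dim\Hdf\cap(\Hdrf^-+\Hdrf^+)\\
&=b_1(\p\Omega).
\end{aligned}
\end{equation}
\end{theo}

For $C^{1,\alpha}$ boundaries with $\alpha>1/2$, the upper bound in \eqref{codim} is \cite[Theorem 1.2]{FJK}. Under the same regularity assumption, Fukushima and Kang \cite{FK} proved \eqref{dec2} and \eqref{codim}, working with the inner product of the Laplacian.

The application to the eNP operator can be handled in the same spirit. With the traction $\p_\nu u:=\lambda(\nabla\cdot u)n+\mu(\nabla u+\nabla u^T)n$, let
\[
\Kcal[f](x):=\mathrm{p.v.}\int_{\p\Omega}(\p_{\nu_y}\Gamma(x-y))^Tf(y)\,d\sigma(y),\qquad k_0:=\frac{\mu}{2(\lambda+2\mu)}.
\]

\begin{theo}\label{compact}
Suppose that $3\lambda+2\mu>0$ and that $\p\Omega$ is $C^{1,\alpha}$ for some $\alpha>0$. Then the restrictions of $\Kcal+k_0I$ to $\Hdrf^-$, of $\Kcal-k_0I$ to $\Hdrf^+$, and of $\Kcal$ to $\Hdf$ are compact operators into $\Hcal^3$.
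\end{theo}

This is \cite[Theorem 1.4]{FJK}, where the third assertion is proved for $\alpha>1/2$.

Let us indicate what the proof of Theorem \ref{main} owes to earlier work. The variational treatment of single layer potentials is classical \cite{NP,Costabel,McLean}, and the test field is the usual one from the Helmholtz decomposition of $\R^3$. The case $w=u^g$ of our identity \eqref{energy} is \cite[Corollary 2.12]{FJK}, where it is deduced from the properties of $\Kcal^{\mathrm{div}}$. The idea closest to ours is the duality between the divergence of a vector single layer potential and the gradient of a scalar one. It is used in \cite[Section 6]{FJK} and \cite{FK}, and by Baratchart, Gerhards and Kegeles \cite{BGK} for decompositions of $L^2$ fields on Lipschitz surfaces. In those papers the pairing takes place on $\p\Omega$ and therefore involves singular integrals. Here it takes place in the volume.

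The plan is as follows. Section \ref{sec:main} contains the entire proof of Theorem \ref{main}. Theorems \ref{betti} and \ref{compact} are proved in Sections \ref{sec:betti} and \ref{sec:compact}. Section \ref{sec:higher} treats higher dimensions, and a short discussion concludes the paper. We write $\ip{\cdot,\cdot}_U$ and $\|\cdot\|_U$ for the inner product and norm of $L^2(U)$, and $\chi_U$ for the indicator function of $U$.

\section{Energy identity and proof of Theorem \ref{main}}\label{sec:main}

\subsection{Energy identity}

This subsection recalls textbook material, with proofs for completeness. Let
\[
\Ecal:=\{u\in L^6(\R^3)\mid\nabla u\in L^2(\R^3)^3\}
\]
be the homogeneous Sobolev space. It is a Hilbert space with norm $\|\nabla u\|_{\R^3}$ in which $C_c^\infty(\R^3)$ is dense. Equivalently, it consists of the tempered distributions with $\hat u\in L^1_{\mathrm{loc}}$ and $|\xi|\hat u\in L^2$. The regularity of $\p\Omega$ enters through the trace theorem \cite[Chapter 3]{McLean}: the trace $\gamma:\Ecal\to\Hcal$ is bounded and onto, and if $\gamma u=0$, then $\chi_{\Omega^\pm}u$ belongs to the closure of $C_c^\infty(\Omega^\pm)$ in $\Ecal$.

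For $u,w\in\Ecal^3$ we put
\begin{equation}\label{form}
a(u,w):=\mu\ip{\nabla\times u,\nabla\times w}_{\R^3}+(\lambda+2\mu)\ip{\nabla\cdot u,\nabla\cdot w}_{\R^3}.
\end{equation}
Plancherel's theorem gives $\|\nabla u\|_{\R^3}^2=\|\nabla\times u\|_{\R^3}^2+\|\nabla\cdot u\|_{\R^3}^2$, so $a$ is an equivalent inner product on $\Ecal^3$. By \eqref{lame}, the distribution $\Lcal u$ acts on a test field $w$ as $-a(u,w)$.

\begin{lemm}\label{weak}
If $\phi\in(\Hcal^3)^*$, then $\Scal[\phi]\in\Ecal^3$ and
\[
a(\Scal[\phi],w)=-\ip{\phi,\gamma w}_{\p\Omega}\quad\text{for all }w\in\Ecal^3.
\]
\end{lemm}

\begin{proof}
The Riesz representation theorem gives $u\in\Ecal^3$ such that $a(u,w)=-\ip{\phi,\gamma w}_{\p\Omega}$ for all $w$. Then $\Lcal u=\phi\,d\sigma=\Lcal\Scal[\phi]$. The symbol of $\Lcal$ is invertible for $\xi\ne0$, so the tempered distribution $u-\Scal[\phi]$ is a polynomial. It vanishes, since $u\in L^6$ and $\Scal[\phi]=O(|x|^{-1})$ at infinity.
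\end{proof}

In particular, $-\ip{\phi,\gamma\Scal[\phi]}_{\p\Omega}=a(\Scal[\phi],\Scal[\phi])$ is comparable to $\|\phi\|^2_{(\Hcal^3)^*}$, because $\gamma$ is onto. By the Lax-Milgram lemma, this is why $\Scal$ is invertible and \eqref{inner} is an equivalent inner product.

For $f\in\Hcal^3$ let $u^f:=\Scal[\Scal^{-1}[f]]\in\Ecal^3$. This field depends continuously on $f$, has trace $f$, and solves $\Lcal u^f=0$ off $\p\Omega$. Lemma \ref{weak} becomes the \emph{energy identity}
\begin{equation}\label{energy}
\ip{f,\gamma w}_*=a(u^f,w)\qquad(f\in\Hcal^3,\ w\in\Ecal^3).
\end{equation}
Note that $w$ is not required to solve any equation.

The next lemma is uniqueness for the Dirichlet problem.

\begin{lemm}\label{unique}
Let $U$ be $\Omega^-$ or $\Omega^+$, let $w\in\Ecal^3$, and put $f=\gamma w$. If $\nabla\cdot w=0$ in $U$, and if $\Delta w=0$ or $\Lcal w=0$ in $U$, then $w=u^f=v^f$ in $U$.
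\end{lemm}

\begin{proof}
We have $\Lcal w=\mu\Delta w$ in $U$, so $w$ solves both equations there. The field $z:=\chi_U(w-u^f)$ is a limit in $\Ecal^3$ of test fields supported in $U$. Hence $a(z,z)=a(w-u^f,z)=0$, that is, $w=u^f$ in $U$. The same argument with $(\lambda,\mu)=(-1,1)$ and with $v^f\in\Ecal^3$ in place of $u^f$ gives $w=v^f$ in $U$.
\end{proof}

We use the lemma in two ways.
\begin{itemize}
\item[(A)] The subspaces \eqref{spaces} do not change if $v^f$ is replaced by $u^f$. (Take $w=v^f$ or $w=u^f$.)
\item[(B)] If the divergence and the rotation of $w\in\Ecal^3$ vanish in $\Omega^\pm$, then $\gamma w\in\Hdrf^\pm$ and $v^{\gamma w}=w$ in $\Omega^\pm$. (Such a field is harmonic in $\Omega^\pm$.)
\end{itemize}

\subsection{Proof of Theorem \ref{main}}

For $h\in L^2(\R^3)$ we define $w_h=\nabla\Delta^{-1}h$ by $\widehat{w_h}(\xi):=-i\xi|\xi|^{-2}\hat h(\xi)$. This function is locally integrable and $|\xi||\widehat{w_h}|=|\hat h|$. Thus
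\begin{equation}\label{test}
w_h\in\Ecal^3,\qquad\nabla\cdot w_h=h,\qquad\nabla\times w_h=0\quad\text{in }\R^3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By (A), $\Hdrf^\pm$ is the kernel of the bounded map
\[
f\in\Hcal^3\longmapsto(\nabla\cdot u^f,\nabla\times u^f)\in L^2(\Omega^\pm)^4,
\]
so it is closed. If $f\in\Hdrf^-$ and $g\in\Hdrf^+$, then $\ip{f,g}_*=a(u^f,u^g)=0$, since the factors coming from $u^f$ in \eqref{form} vanish in $\Omega^-$ and those coming from $u^g$ vanish in $\Omega^+$. This proves \eqref{dec}.

Now let $f\in(\Hdrf^-+\Hdrf^+)^\perp$. Fix a sign and set
\[
h:=\chi_{\Omega^\pm}\,\nabla\cdot u^f\in L^2(\R^3).
\]
By \eqref{test}, the divergence and the rotation of $w_h$ vanish in $\Omega^\mp$, so $\gamma w_h\in\Hdrf^\mp$ by (B). Therefore \eqref{energy} and \eqref{test} give
\begin{equation}\label{key}
0=\ip{f,\gamma w_h}_*=a(u^f,w_h)=(\lambda+2\mu)\|\nabla\cdot u^f\|^2_{\Omega^\pm}.
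\end{equation}
This holds for both signs, so $f\in\Hdf$ by (A). This proves \eqref{incl}.
\end{proof}

\section{Proof of Theorem \ref{betti}}\label{sec:betti}

\begin{proof}[Proof of \eqref{dec2}]
An element $f$ of $\Hdrf^\pm$ belongs to $\Mcal^\pm$ if and only if the circulation of $v^f$ along every piecewise smooth loop in $\Omega^\pm$ is zero. Circulations are continuous in $f$ by interior estimates for harmonic functions, so $\Mcal^\pm$ is closed. Moreover, $\Mcal^-\perp\Mcal^+$ by \eqref{dec}.

The field $w_h$ in \eqref{key} is rotation-free in all of $\R^3$, hence a gradient, so its trace lies in $\Mcal^\mp$. Thus \eqref{key} shows that $(\Mcal^-+\Mcal^+)^\perp\subset\Hdf$.

Conversely, let $f\in\Hdf$ and $g\in\Mcal^\pm$, say $v^g=\nabla\varphi$ in $\Omega^\pm$. For a ball $B\supset\overline\Omega$, the open set $\Omega^\pm\cap B$ is bounded and Lipschitz, and $\nabla\varphi$ is of class $H^1$ on it. Hence $\varphi\in H^2(\Omega^\pm\cap B)$. By the Sobolev extension theorem \cite[Appendix A]{McLean}, $\varphi$ extends from $\Omega^\pm$ to a function $\tilde\varphi\in H^2_{\mathrm{loc}}(\R^3)$, which we take to have compact support in the interior case. Then $\nabla\tilde\varphi\in\Ecal^3$ has trace $g$. Since $\nabla\tilde\varphi$ has no rotation and $u^f$ has no divergence, $\ip{f,g}_*=a(u^f,\nabla\tilde\varphi)=0$.
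\end{proof}

For \eqref{codim} we use the de Rham map and the Mayer-Vietoris sequence as in \cite[Section 6]{FJK}. The additional point is the surjectivity of the de Rham map. The corresponding step in \cite{FK} relies on the $H^1$-regularity of tangential harmonic fields. We avoid it by imposing no boundary condition.

\begin{proof}[Proof of \eqref{codim}]
By \eqref{dec} and \eqref{incl}, the space $\Hdf\cap(\Hdrf^-+\Hdrf^+)$ is the orthogonal complement of $(\Hdrf^-+\Hdrf^+)^\perp$ in $\Hdf$. This is the first equality. By \eqref{dec2}, the same space is the orthogonal complement of $\Mcal^-\oplus\Mcal^+$ in $\Hdrf^-\oplus\Hdrf^+$. Its dimension is therefore
\[
\dim\Hdrf^-/\Mcal^-+\dim\Hdrf^+/\Mcal^+.
\]

The boundary of a compact topological manifold has a collar \cite[Proposition 3.42]{Hatcher}. Applying this to $\overline\Omega$ and to $\overline B\setminus\Omega$, we obtain an open neighborhood $N\cong\p\Omega\times(-1,1)$ of $\p\Omega$ whose two halves lie in $\Omega^-$ and $\Omega^+$. Put $U^\pm:=\Omega^\pm\cup N$. The inclusions $\Omega^\pm\subset U^\pm$ and $\p\Omega\subset N$ are homotopy equivalences. As $U^-\cup U^+=\R^3$ and $U^-\cap U^+=N$, the Mayer-Vietoris sequence yields
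\[
b_1(\Omega^-)+b_1(\Omega^+)=b_1(\p\Omega).
\]
By de Rham's theorem, $b_1(\Omega^\pm)$ is the dimension of $H^1_{\mathrm{dR}}(\Omega^\pm)$, the space of smooth rotation-free fields modulo gradients. The map
\[
f\in\Hdrf^\pm\longmapsto[v^f]\in H^1_{\mathrm{dR}}(\Omega^\pm)
\]
has kernel $\Mcal^\pm$, so it remains to show that it is onto.

Because $\Omega^\pm\subset U^\pm$ is a homotopy equivalence, any class is represented by a smooth rotation-free field $z$ on the neighborhood $U^\pm$ of $\overline{\Omega^\pm}$. In the exterior case, $z=\nabla\psi$ outside a large ball, since that region is simply connected. Subtracting the gradient of a cutoff of $\psi$, we make $z$ vanish near infinity. After a further cutoff away from $\overline{\Omega^\pm}$, the class is in both cases represented by a field $z\in C_c^\infty(\R^3)^3$ which is rotation-free in $\Omega^\pm$.

Now let $w:=z-w_h$ with $h:=\nabla\cdot z$. The divergence and the rotation of $w$ vanish in $\Omega^\pm$, and $w$ differs from $z$ by a gradient. By (B), $f:=\gamma w$ belongs to $\Hdrf^\pm$ and $[v^f]=[z]$.
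\end{proof}

We also record that all the summands are large. The examples are essentially those of \cite[Theorem 5.1]{FJK}.

\begin{prop}\label{infinite}
The spaces $\Mcal^-$, $\Mcal^+$ and $\Hdf$ have infinite dimension.
\end{prop}

\begin{proof}
For $\Mcal^-$ take the gradients of harmonic polynomials. For $\Mcal^+$ take those of $\p_1^k|x-x_0|^{-1}$, $k\ge0$, with $x_0\in\Omega$. For $\Hdf$, let $\psi\in C^\infty(\R^3)$, $\phi:=n\times\nabla\psi$ and $h:=\nabla\cdot\Scal[\phi]$. Lemma \ref{weak} and the divergence theorem give
\[
(\lambda+2\mu)\|h\|_{\R^3}^2=a(\Scal[\phi],w_h)=-\ip{\phi,\gamma w_h}_{\p\Omega}=\ip{\nabla\psi,\nabla\times w_h}_\Omega=0.
\]
Hence $\gamma\Scal[\phi]\in\Hdf$. These fields form an infinite-dimensional space, since $\Scal$ is injective and $\phi=0$ only when $\psi$ is locally constant on $\p\Omega$.
\end{proof}

\section{Proof of Theorem \ref{compact}}\label{sec:compact}

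In this section $\p\Omega$ is $C^{1,\alpha}$ with $\alpha>0$, and either $3\lambda+2\mu>0$ or $(\lambda,\mu)=(-1,1)$. Following Poincar\'e (see \cite{KPS}), we regard a Neumann-Poincar\'e operator as the difference between the exterior and interior energies.

Write $(\nabla u)_{ij}=\p_ju_i$. For $r\in[-\mu,\mu]$ consider the generalized stress
\[
\Sigma_r(u):=\mu\nabla u+r\nabla u^T+(\lambda+\mu-r)(\nabla\cdot u)I,
\]
whose divergence is $\Lcal u$. We define a bounded self-adjoint operator $\Kcal_r$ on $\Hcal^3$ by
\begin{equation}\label{Kr}
2\ip{\Kcal_r[f],g}_*=\ip{\Sigma_r(u^f),\nabla u^g}_{\Omega^+}-\ip{\Sigma_r(u^f),\nabla u^g}_{\Omega^-}.
\end{equation}
For $r=-\mu$ the integrand on the right is that of \eqref{form}. Hence (A) and \eqref{energy} give
\begin{equation}\label{eigen}
\Kcal_{-\mu}=\mp\tfrac12I\quad\text{on }\Hdrf^\pm.
\end{equation}

Since $\Kcal$ is defined as a singular integral, we need the classical jump relation to connect it with \eqref{Kr}. Let $\p^r_\nu u:=\Sigma_r(u)n$ and
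\[
\Tcal_r[\phi](x):=\mathrm{p.v.}\int_{\p\Omega}\p^r_{\nu_x}\Gamma(x-y)\phi(y)\,d\sigma(y).
\]
Then $\Tcal_r$ is bounded on $L^2(\p\Omega)^3$, and $\p_\nu^r\Scal[\phi]|_\pm=(\Tcal_r\pm\frac12I)[\phi]$ for $\phi\in L^2(\p\Omega)^3$. The limits are nontangential, and the maximal function of $\nabla\Scal[\phi]$ is square integrable (see \cite{DKV,HMT}, and \cite{Verchota} for the Laplacian). Green's formula on both sides turns \eqref{Kr} into
\[
\ip{\Kcal_r\Scal[\phi],g}_*=-\ip{\Tcal_r[\phi],g}_{\p\Omega}\qquad(\phi\in L^2(\p\Omega)^3,\ g\in\Hcal^3).
\]
The right-hand side equals $\ip{\Scal\Tcal_r[\phi],g}_*$, so
\begin{equation}\label{intertwine}
\Kcal_r\Scal=\Scal\Tcal_r\quad\text{on }L^2(\p\Omega)^3.
\end{equation}
The left-hand side equals $-\ip{\phi,\Kcal_r[g]}_{\p\Omega}$ by self-adjointness. Thus $\Kcal_r$ agrees on $\Hcal^3$ with the $L^2$-adjoint of $\Tcal_r$, and in particular $\Kcal_\mu=\Kcal$.

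The following lemma is a form of \cite[Lemma 4.1]{FJK}. We prove it by combining the classical pseudo-stress (see \cite{DKV}) with an argument of Krein and Lax \cite{Krein,Lax}.

\begin{lemm}\label{pseudo}
Let $r_*:=\mu\alpha_2/\alpha_1$. Then $\Kcal+2k_0\Kcal_{-\mu}=(1+2k_0)\Kcal_{r_*}$, and this operator is compact on $\Hcal^3$.
\end{lemm}

\begin{proof}
The identity holds because $\Kcal_r$ is affine in $r$ and $(1+2k_0)r_*=\mu-2k_0\mu$. Differentiating $\Gamma$, we find, with $z=x-y$ and $n=n_x$,
\begin{align*}
4\pi|z|^3\,\p^r_{\nu_x}\Gamma(x-y)={}&(r\alpha_1-\mu\alpha_2)(zn^T-nz^T)\\
&+(z\cdot n)\Big[(\mu\alpha_1-r\alpha_2)I+3(\mu+r)\alpha_2\frac{zz^T}{|z|^2}\Big].
\end{align*}
The first term vanishes for $r=r_*$, and $z\cdot n=O(|z|^{1+\alpha})$. So $\Tcal_{r_*}$ is weakly singular, hence compact on $L^2(\p\Omega)^3$.

Let $\varepsilon>0$. By the Riesz-Schauder theory, $L^2(\p\Omega)^3=F+Y$, where $\dim F<\infty$ and $\|\Tcal_{r_*}^k[\phi]\|_{L^2}=O(\varepsilon^k)$ as $k\to\infty$ for each $\phi\in Y$. For such $\phi$, \eqref{intertwine} gives $\|\Kcal_{r_*}^k\Scal[\phi]\|_*=O(\varepsilon^k)$. Hence $\Scal Y$ lies in the spectral subspace of the self-adjoint operator $\Kcal_{r_*}$ for $[-\varepsilon,\varepsilon]$. This closed subspace has finite codimension, since $\Scal F+\Scal Y$ is dense in $\Hcal^3$. Thus $\Kcal_{r_*}$ is within distance $\varepsilon$ of an operator of finite rank.
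\end{proof}

For the Laplacian we have $r_*=0$ and $\Sigma_0(u)=\nabla u$. In that case the lemma says that the form
\begin{equation}\label{scalar}
b(\Phi,\Psi):=\ip{\nabla\Phi,\nabla\Psi}_{\Omega^+}-\ip{\nabla\Phi,\nabla\Psi}_{\Omega^-}
\end{equation}
is represented by a compact operator on the space of functions in $\Ecal$ that are harmonic off $\p\Omega$.

\begin{proof}[Proof of Theorem \ref{compact}]
The first two assertions follow from \eqref{eigen} and Lemma \ref{pseudo}. For the third, we must show that $\Kcal_{-\mu}$ is compact on $\Hdf$. This space is invariant under $\Kcal_{-\mu}$ by \eqref{dec2}, \eqref{eigen} and self-adjointness. It is therefore enough to show that the compression of $\Kcal_{-\mu}$ to some closed subspace $\Xcal$ of finite codimension in $\Hdf$ is compact.

For $f\in\Hdf$, the field $\omega:=\nabla\times u^f$ has no divergence and no rotation in $\Omega^\pm$. Let $\Xcal$ consist of those $f$ for which $\omega$ is a gradient on both sides, say $\omega=\nabla\varphi_\pm$ in $\Omega^\pm$. As in Section \ref{sec:betti}, $\Xcal$ is closed and its codimension is at most $b_1(\Omega^-)+b_1(\Omega^+)$. We normalize the harmonic functions $\varphi_\pm$ to have mean zero on each bounded component and to be in $L^6$ on the unbounded one. Let $\Phi_\pm\in\Ecal$ be equal to $\varphi_\pm$ in $\Omega^\pm$ and harmonic in $\Omega^\mp$. The linear maps $f\mapsto\Phi_\pm$ are bounded, by the trace theorem and the Poincar\'e-Sobolev inequalities (see \cite[Section II.6]{Galdi} for the unbounded component).

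A rotation is orthogonal in $L^2(\R^3)^3$ to the gradient of any element of $\Ecal$. Hence
\[
0=\ip{\omega,\nabla\Phi_\pm}_{\R^3}=\|\omega\|^2_{\Omega^\pm}+\ip{\nabla\Phi_+,\nabla\Phi_-}_{\Omega^\mp}.
\]
Subtracting one of these identities from the other, we obtain
\[
2\ip{\Kcal_{-\mu}[f],f}_*=\mu\big(\|\omega\|^2_{\Omega^+}-\|\omega\|^2_{\Omega^-}\big)=\mu\,b(\Phi_+,\Phi_-)\qquad(f\in\Xcal).
\]
By the compactness of \eqref{scalar}, the right-hand side is the quadratic form of a compact operator on $\Xcal$. The compression of $2\Kcal_{-\mu}$ is the symmetric part of that operator, so it is compact.
\end{proof}

\begin{rema*}
Let $P_\pm$ be the orthogonal projection onto $\Mcal^\pm$. By Theorems \ref{betti} and \ref{compact}, $\Kcal-k_0(P_+-P_-)$ is compact. Hence $\Kcal(\Kcal^2-k_0^2I)$ is compact, and by Proposition \ref{infinite} the essential spectrum of $\Kcal$ is exactly $\{-k_0,0,k_0\}$, in agreement with \cite{AKM,KK,FJK}.
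\end{rema*}

\section{Higher dimensional case}\label{sec:higher}

Theorems \ref{main} and \ref{betti} hold for bounded Lipschitz domains in $\R^m$, $m\ge3$, with the same proofs. One uses the Kelvin matrix of $\R^m$ and replaces $L^6$ by $L^{2m/(m-2)}$, the decay $O(|x|^{-1})$ by $O(|x|^{2-m})$, and $\nabla\times u$ by $du=(\p_iu_j-\p_ju_i)_{i<j}$. The identity $\|\nabla u\|_{\R^m}^2=\|du\|_{\R^m}^2+\|\nabla\cdot u\|_{\R^m}^2$ and the properties \eqref{test} remain valid, and the complement of a ball is still simply connected. For Theorem \ref{main} this recovers the extension given in \cite[Section 8]{FJK}.

\section*{Discussions}

We have seen that the decomposition theorem follows from the energy identity \eqref{energy} and the single test \eqref{key}, and that Lipschitz regularity suffices for the refined decomposition as well. It was asked in \cite{FJK} whether \eqref{incl} is always an equality. By Theorem \ref{betti}, the answer found in \cite{FK} for smoother boundaries holds for all Lipschitz ones: there is equality exactly when $b_1(\p\Omega)=0$.

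The proof does not give integral formulas for the three projections, and the problem of constructing them, raised in \cite{FK}, is not addressed here. Also, smoothness is used in Section \ref{sec:compact} only to make $\Tcal_{r_*}$ compact on $L^2$. It would be interesting to know how $\Kcal$ acts on the three summands when $\p\Omega$ has edges or corners.

\end{document}
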